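\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\tail}{tail}

\title{Induced subgraphs of small degree in hypercubes and Fourier tails of low-sensitivity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a problem of Huang on the largest induced subgraph of the $n$-dimensional hypercube with maximum degree at most $k$. For $\sqrt n\le k\le n/2$ and $t=n/k$, we prove that its order is $2^{n-1}+2^nt^{-\Theta(t)}$. We also prove that a Boolean function of sensitivity $s$ has Fourier weight at most $t^{-\Omega(t)}$ on the levels from $ts$ upwards. This improves the bound $2^{-\Omega(t)}$ of Gopalan, Servedio, Tal, and Wigderson, and it is optimal for $t\le s$. Both proofs rest on a signing of the hypercube by boundary matrices, which also give the Johnson graphs a signing with two distinct eigenvalues.
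\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite simple graph. We write $\Delta(G)$ for its maximum degree and $G[S]$ for the subgraph induced by a set $S$ of vertices. A \emph{signed adjacency matrix} of $G$ is a symmetric matrix obtained from the adjacency matrix by negating some entries. The \emph{hypercube} $Q_n$ has vertex set $\F_2^n$, with two vertices adjacent when they differ in one coordinate. We also regard its vertices as the subsets of $[n]:=\{1,\ldots,n\}$. The parameter studied in this paper is
\[
\alpha_k(n):=\max\{|S|\ :\ S\subseteq \F_2^n,\ \Delta(Q_n[S])\le k\}.
\]

Chung, F\"uredi, Graham, and Seymour \cite{CFGS} showed that $\alpha_k(n)>2^{n-1}$ when $k\ge\sqrt n$. Using a signed adjacency matrix with two eigenvalues, Huang \cite{Huang} proved that $\alpha_k(n)=2^{n-1}$ when $k<\sqrt n$, which established the Sensitivity Conjecture. In his concluding remarks, Huang defined $g(n,k)$ as the least number of vertices that forces an induced subgraph of $Q_n$ to have maximum degree at least $k$. He asked for the asymptotic behaviour of $g(n,k)$ for the other values of $k$. Note that $g(n,k+1)=\alpha_k(n)+1$ for $k<n$.

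Put $t=n/k$. Counting the edges that leave $S$ gives $\alpha_k(n)\le 2^{n-1}\left(1+\frac1{2t-1}\right)$. So the leading term is $2^{n-1}$ as soon as $t$ is large, and the substance of the problem is the excess over one half. In Theorem \ref{main1}, we determine this excess up to a constant factor in the exponent:
\[
\alpha_k(n)=2^{n-1}+2^n\,t^{-\Theta(t)}\qquad\text{for all } \sqrt n\le k\le n/2,
\]
with absolute implied constants. We do not determine the best constant in the exponent.

The \emph{sensitivity} of a Boolean function $f:\F_2^n\to\{1,-1\}$ is the maximum, over all vertices $x$, of the number of neighbors $x'$ of $x$ with $f(x')\ne f(x)$. Its connection with induced subgraphs of $Q_n$ is due to Gotsman and Linial \cite{GL}. Write $f=\sum_{T\subseteq[n]}\hat f(T)\chi_T$, where $\chi_T(x)=(-1)^{\sum_{i\in T}x_i}$, and let
\[
\tail_d(f):=\sum_{|T|\ge d}\hat f(T)^2 .
\]
Suppose $f$ has sensitivity $s$. Huang's theorem gives $\tail_d(f)=0$ for $d>s^2$. For smaller $d$, the best bound known to us is $\tail_{ts}(f)\le O(2^{-\Omega(t)})$, due to Gopalan, Servedio, Tal, and Wigderson \cite{GSTW}. Equivalently, a polynomial of degree $O(s\log(1/\varepsilon))$ approximates $f$ with mean square error $\varepsilon$. Lovett, Tal, and Zhang \cite{LTZ} obtained a version in terms of moments of the sensitivity. Examples built from Hamming codes show that at most a factor $\log\log(1/\varepsilon)$ can be saved in this degree when $\varepsilon$ is not too small (see \cite{GSTW}). We show that this factor can always be saved. Theorem \ref{main2} states that $\tail_{ts}(f)\le t^{-\Omega(t)}$, and Corollary \ref{cor:approx} gives the optimal degree, up to a constant factor, for all $s$ and all $\varepsilon\le 1/100$.

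The tail bound of \cite{GSTW} bears on Huang's problem only when $S$ and its complement both induce subgraphs of small degree. In that case it bounds the excess by $2^{n-\Omega(t)}$. Theorem \ref{main1} is stronger and assumes nothing about the complement.

Our method uses matrices that also appear in the work of Fallat, Gupta, Herman, and Parenteau \cite{FGHP}. They proved that every Johnson graph has a signed adjacency matrix with two distinct eigenvalues, by means of the simplicial boundary matrices between consecutive layers of the hypercube. Their identities show that these matrices have norm $\sqrt m$ in $Q_m$, whereas the unsigned inclusion matrices have norm up to about $m/2$. We express the excess of a set through a signed count of closed walks in a random subcube. Walks that stay close to their starting point are few. A walk that travels far has to come back, and the norm bound forces the possible return journeys to cancel.

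Some ingredients have earlier sources. The description of Huang's matrix by exterior and Clifford algebras is due to Karasev \cite{Karasev} and Mathews \cite{Mathews}. Counting walks in random subcubes, one new direction at a time, is the approach of \cite{GSTW}, where the walks carry no signs. To our knowledge, the cancellation argument in Lemma \ref{lem:return} and Theorem \ref{thm:tours} is new.

Section \ref{sec:prelim} collects the matrix identities that we need. Section \ref{sec:general} estimates the signed walk counts and proves a density bound valid in every elementary abelian $2$-group. In Section \ref{sec:cube} we state the results for hypercubes, prove them in Section \ref{sec:proofs}, and give applications in Section \ref{sec:anc}. Section \ref{sec:summary} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}
We write $|a|$ for the Euclidean norm of a real vector, $\|M\|$ for the operator norm of a matrix, and $\mathbf 1$ for the all-ones vector. For a family $\cF\subseteq 2^{[m]}$ and a set $Z\subseteq[m]$, let $\overline{\cF}:=2^{[m]}\setminus\cF$ and $\cF\triangle Z:=\{U\triangle Z: U\in\cF\}$. We first record Huang's theorem.

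\begin{lemma}(\cite{Huang})\label{lem:huang}
Every induced subgraph of $Q_n$ on more than $2^{n-1}$ vertices has maximum degree at least $\sqrt n$. If $f$ has sensitivity $s$, then $\hat f(T)=0$ whenever $|T|>s^2$.
\end{lemma}

For $i\in[m]$, let $W_i$ be the matrix indexed by the subsets of $[m]$ whose only non-zero entries are
\[
W_i(U\setminus\{i\},U)=(-1)^{|\{j\in U\,:\,j<i\}|}\qquad (i\in U).
\]
For $a\in\mathbb R^m$, define $W(a):=\sum_i a_iW_i$ and $D(a):=W(a)+W(a)^T$, and let $D_i:=W_i+W_i^T$. Then $D(\mathbf 1)$ is a signed adjacency matrix of $Q_m$. The blocks of $W(\mathbf 1)$ between consecutive layers are the boundary matrices $W_{m,d}$ of \cite{FGHP}. The next lemma is a weighted form of the two identities from which the spectrum of the signed Johnson graph is derived there.

\begin{lemma}\label{lem:boundary}
For every $a\in\mathbb R^m$,
\[
W(a)^2=O\qquad\text{and}\qquad W(a)^TW(a)+W(a)W(a)^T=|a|^2I.
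\]
In particular, $\|W(a)\|\le |a|$ and $D(a)^2=|a|^2I$. Moreover, $D_i^2=I$, and $D_iD_j=-D_jD_i$ for $i\ne j$.
\end{lemma}
\begin{proof}
We have $W_i^2=O$. The matrices $W_i^TW_i$ and $W_iW_i^T$ are the coordinate projections onto the sets that contain $i$ and the sets that avoid $i$, so their sum is $I$. Let $i<j$. Adding or removing $i$ reverses the sign attached to $j$, while adding or removing $j$ does not affect the sign attached to $i$. Hence each of $W_i,W_i^T$ anticommutes with each of $W_j,W_j^T$. The identities follow by expanding. The norm bound holds because $W(a)W(a)^T$ is positive semidefinite.
\end{proof}

Let $D_\cF(a)$ be the principal submatrix of $D(a)$ indexed by $\cF$. The following is a finite-dimensional case of the trace formula for the index of a pair of projections (see \cite{ASS}).

\begin{lemma}\label{lem:index}
For every $\cF\subseteq2^{[m]}$, every $a\in\mathbb R^m$, and every integer $j\ge1$,
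\[
\tr\big(D_\cF(a)^{2j}\big)-\tr\big(D_{\overline\cF}(a)^{2j}\big)=(2|\cF|-2^m)\,|a|^{2j}.
\]
\end{lemma}
\begin{proof}
Let $B$ be the block of $D(a)$ with rows in $\cF$ and columns in $\overline\cF$. Since $D(a)^2=|a|^2I$,
\[
D_\cF(a)^2=|a|^2I-BB^T\qquad\text{and}\qquad D_{\overline\cF}(a)^2=|a|^2I-B^TB.
\]
The matrices $BB^T$ and $B^TB$ have the same non-zero eigenvalues with the same multiplicities. Their nullities differ by $|\cF|-|\overline\cF|=2|\cF|-2^m$.
\end{proof}

\section{General set systems}\label{sec:general}
In this section we attach a signed count of walks to each family of sets, and we bound it for random families of low density. The main statements are Theorem \ref{thm:tours} and Theorem \ref{thm:density}.

\subsection{Tours}
A \emph{tour} is a walk $\emptyset=U_0,U_1,\ldots,U_{2m}=\emptyset$ in $Q_m$ during which every element of $[m]$ is added exactly once and removed exactly once. Its \emph{pattern} records which steps are additions and which are removals. There are at most $4^m$ patterns, and the pattern determines the \emph{height} $\max_j|U_j|$. The \emph{sign} of a walk in $Q_m$ is the product of the entries of $D(\mathbf 1)$ along it. For $\cF\subseteq2^{[m]}$, we define
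\[
w(\cF):=\text{the sum of the signs of the tours all of whose vertices lie in }\cF.
\]

\begin{rem}\label{rem:sign}
Suppose a closed walk uses the directions $i_1,\ldots,i_{2j}$, in this order, and each direction that occurs does so twice. Its sign is a diagonal entry of $D_{i_{2j}}\cdots D_{i_1}$. By Lemma \ref{lem:boundary}, this product is $\pm I$, with a sign determined by which positions carry equal directions. Hence the sign is unchanged if we translate the walk or relabel the directions.
\end{rem}

\begin{proposition}\label{prop:formula}
For every $\cF\subseteq2^{[m]}$,
\[
m!\,(2|\cF|-2^m)=\sum_{Z\subseteq[m]}\big(w(\cF\triangle Z)-w(\overline\cF\triangle Z)\big).
\]
\end{proposition}
\begin{proof}
Take $j=m$ in Lemma \ref{lem:index} and compare the coefficients of $a_1^2a_2^2\cdots a_m^2$. The coefficient in $|a|^{2m}$ is $m!$. The coefficient in the $(Z,Z)$-entry of $D_\cF(a)^{2m}$ is the signed number of closed walks from $Z$ inside $\cF$ that use every direction twice. By Remark \ref{rem:sign}, this number is $w(\cF\triangle Z)$. For $Z\notin\cF$ we have $w(\cF\triangle Z)=0$. The same applies to $\overline\cF$.
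\end{proof}

The next lemma is where the boundary matrices produce cancellation.

\begin{lemma}\label{lem:return}
Let $\cF\subseteq2^{[m]}$. Fix a pattern, and fix the first $2m-\ell$ steps of a tour with this pattern. Then the sum of the signs of the tours in $\cF$ with this pattern and this initial segment has absolute value at most $m^{\ell/2}$.
\end{lemma}
\begin{proof}
We may assume that the initial segment lies in $\cF$. Let $U$ be its last vertex. Let $K$ be the set of elements not yet added, and let $L=U\cup K$. The remaining $\ell$ steps consist of $|K|$ additions and $|L|$ removals. They complete a tour exactly when they add each element of $K$ once and remove each element of $L$ once.

Let $a,b\in\mathbb R^m$ be supported on $L$ and $K$, respectively. For $1\le j\le\ell$, put $M_j=W(a)$ if the $j$-th remaining step is a removal, and $M_j=W(b)^T$ if it is an addition. Let $\Pi$ be the coordinate projection onto $\cF$, and let $p(a,b)$ be the $(\emptyset,U)$-entry of
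\[
\Pi M_\ell\,\Pi M_{\ell-1}\cdots\Pi M_1\Pi .
\]
Up to the sign of the initial segment, the sum in question is the coefficient of the monomial $\mu(a,b)=\prod_{i\in L}a_i\prod_{i\in K}b_i$ in $p$.

The polynomial $p$ is homogeneous of degree $\ell$ in $\ell$ variables. Thus $\mu$ is the only monomial of $p$ that can be odd in every variable. Its coefficient is therefore the average of $\mu(a,b)\,p(a,b)$ over all choices of the variables from $\{1,-1\}$. For every such choice, Lemma \ref{lem:boundary} gives $\|M_j\|\le\sqrt m$ for all $j$, and so $|p(a,b)|\le m^{\ell/2}$.
\end{proof}

\subsection{Sparse sets}
Let $X$ be a finite vector space over $\F_2$, and let $\nu$ be a probability distribution on $X$. We call a set $S\subseteq X$ \emph{$\delta$-sparse} for $\nu$ if
\[
\nu(\{y: x+y\in S\})\le\delta\qquad\text{for every }x\in S.
\]
For example, if $\nu$ is uniform on the standard basis of $\F_2^n$, then $S$ is $(k/n)$-sparse exactly when $\Delta(Q_n[S])\le k$. Given $x\in X$ and $\mathbf y=(y_1,\ldots,y_m)\in X^m$, we write $y_U:=\sum_{i\in U}y_i$ and
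\[
S(x;\mathbf y):=\{U\subseteq[m]: x+y_U\in S\}.
\]
Note that $S(x;\mathbf y)\triangle Z=S(x+y_Z;\mathbf y)$. If $x$ is uniform and independent of a random $\mathbf y$, then $(x+y_Z,\mathbf y)$ has the same distribution as $(x,\mathbf y)$.

\begin{theorem}\label{thm:tours}
Let $S$ be $\delta$-sparse for $\nu$, let $x\in X$, and let $y_1,\ldots,y_m$ be independent samples from $\nu$. Then for every positive integer $h$ with $h\delta\le1$,
\[
\frac{\E\,|w(S(x;\mathbf y))|}{m!}\le(4h\delta)^m+(4e)^m\left(\frac{\sqrt m}{h}\right)^{h}.
\]
\end{theorem}
\begin{proof}
Put $\cF=S(x;\mathbf y)$. We first claim that a fixed initial segment of a tour, containing $r$ additions, lies in $\cF$ with probability at most $\delta^r$. Reveal each $y_i$ at the step that adds $i$. Just before this step the walk is at some set $U$, and $x+y_U$ is determined by the vectors already revealed. If $x+y_U\in S$, then the conditional probability that $x+y_U+y_i\in S$ is at most $\delta$. This proves the claim.

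Now fix a pattern. We bound the expected absolute value of its contribution to $w(\cF)$ in two cases.
\begin{description}
\item[Case 1] The height of the pattern is less than $h$. There are $m!$ orders for the additions, and there are at most $h$ choices at each removal. So there are at most $m!\,h^m$ tours with this pattern. By the claim, the expected number of them that lie in $\cF$ is at most $m!\,(h\delta)^m$.

\item[Case 2] The height is at least $h$. Cut each tour at the first moment when it reaches a set of size $h$. The pattern determines the number $r$ of additions up to this moment. There have been $r-h$ removals, and $2m-2r+h$ steps remain. The number of possible initial segments is at most $m^rh^{r-h}$, and each lies in $\cF$ with probability at most $\delta^r$. A segment that does not lie in $\cF$ contributes nothing. By Lemma \ref{lem:return}, a segment that does lie in $\cF$ contributes at most $m^{m-r+h/2}$ in absolute value. Hence the expected absolute contribution of the pattern is at most
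\[
m^rh^{r-h}\,\delta^r\,m^{m-r+h/2}=m^m(h\delta)^r\left(\frac{\sqrt m}h\right)^h\le e^m\,m!\left(\frac{\sqrt m}h\right)^h .
\]
\end{description}
Summing over at most $4^m$ patterns completes the proof.
\end{proof}

\begin{cor}\label{cor:tours}
There is an absolute constant $t_0$ with the following property. If $t\ge t_0$, the set $S$ is $(1/t)$-sparse, and $m=\lfloor t\ln t/200\rfloor$, then $m\ge1$ and, for every $x\in X$,
\[
\E\,|w(S(x;\mathbf y))|\le 2\cdot5^{-m}\,m!.
\]
\end{cor}
\begin{proof}
Take $h=\lfloor t/20\rfloor$ in Theorem \ref{thm:tours}. The first term is at most $5^{-m}$. As $t\to\infty$,
\[
h\ln\frac{h}{\sqrt m}=\left(\frac1{40}+o(1)\right)t\ln t=(5+o(1))\,m .
\]
Since $\ln(20e)<4$, the second term is also at most $5^{-m}$ when $t$ is large.
\end{proof}

We enlarge $t_0$, if necessary, so that for all $t\ge t_0$ the integer $m$ of Corollary \ref{cor:tours} satisfies
\begin{equation}\label{eq:constants}
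2\cdot5^{-m}\le t^{-t/125}\qquad\text{and}\qquad 4\cdot2^{-m}\le t^{-t/300}.
\end{equation}
This is possible because $\ln5>200/125$ and $\ln2>200/300$. For the rest of the paper, we fix
\[
c:=\min\{1/300,\,1/t_0\}.
\]
Observe that $1/t\le t^{-ct}$ for $1\le t\le t_0$.

\begin{theorem}\label{thm:density}
Let $t\ge1$, and let $S\subseteq X$ be $(1/t)$-sparse for some distribution $\nu$. Then
\[
\frac{2|S|}{|X|}-1\le t^{-ct}.
\]
If $t\ge t_0$, then $c$ may be replaced by $1/125$.
\end{theorem}
\begin{proof}
Let $\xi=2|S|/|X|-1$. Choose $x$ uniformly from $X$ and, independently, $y$ from $\nu$. The probability that $x\in S$ and $x+y\notin S$ is at least $(1-1/t)|S|/|X|$ and at most $1-|S|/|X|$. It follows that $\xi\le1/(2t-1)\le1/t$, which settles the case $t\le t_0$.

Suppose $t\ge t_0$, and let $m$ be as in Corollary \ref{cor:tours}. Let $M\ge m$ be an integer. Choose $x$ uniformly, choose $y_1,\ldots,y_M$ independently from $\nu$, and put $\cF=S(x;y_1,\ldots,y_M)\subseteq2^{[M]}$. Then $\E(2|\cF|-2^M)=2^M\xi$. The trace of an even power of a symmetric matrix is non-negative, so Lemma \ref{lem:index} with $a=\mathbf 1$ gives
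\begin{equation}\label{eq:lower}
\E\tr\big(D_\cF(\mathbf 1)^{2m}\big)\ge 2^M\xi\,M^m .
\end{equation}

This trace is the signed number of closed walks of length $2m$ inside $\cF$. Such a walk uses every direction an even number of times. At most $2^MM^{m-1}m^{2m}$ of the walks use fewer than $m$ distinct directions. Each of the others has a starting point $Z$ and a set $T$ of $m$ directions, all used twice. By Remark \ref{rem:sign}, the walks with given $Z$ and $T$ contribute $w\big(S(x+y_Z;(y_i)_{i\in T})\big)$. The point $x+y_Z$ is uniform and independent of the vectors $y_i$, so Corollary \ref{cor:tours} applies. Therefore
\begin{equation}\label{eq:upper}
\E\tr\big(D_\cF(\mathbf 1)^{2m}\big)\le2^M\left(\binom Mm m!\cdot2\cdot5^{-m}+M^{m-1}m^{2m}\right).
\end{equation}
Compare \eqref{eq:lower} with \eqref{eq:upper}, divide by $2^MM^m$, and let $M\to\infty$. We obtain $\xi\le2\cdot5^{-m}$, and the result follows from \eqref{eq:constants}.
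\end{proof}

\section{The hypercubes}\label{sec:cube}
By Lemma \ref{lem:huang}, we have $\alpha_k(n)=2^{n-1}$ for $k<\sqrt n$. Our first main result covers all the remaining values of $k$.

\begin{theorem}\label{main1}
Let $n$ and $k$ be positive integers with $\sqrt n\le k\le n$. Put $t=n/k$ and $q=\lceil t\rceil$. Then
\[
2^{n-1}\left(1+2(8q)^{-q}\right)\le\alpha_k(n)\le2^{n-1}\left(1+t^{-ct}\right).
\]
In particular, for $\sqrt n\le k\le n/2$ we have $g(n,k+1)=2^{n-1}+1+2^nt^{-\Theta(t)}$.
\end{theorem}

Thus the excess jumps from zero to $2^{n-\Theta(\sqrt n\log n)}$ when $k$ reaches $\lceil\sqrt n\,\rceil$. Our second main result concerns the whole tail of the Fourier spectrum. Neither of its bounds depends on the number of variables.

\begin{theorem}\label{main2}
Let $d\ge s$ be positive integers. Put $t=d/s$ and $q=\lceil t\rceil$. Then the following hold:
\begin{enumerate}
\item every Boolean function $f$ of sensitivity at most $s$ satisfies $\tail_d(f)\le t^{-ct}$;
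\item if $d\le s^2$, then some Boolean function $f$ of sensitivity at most $s$ satisfies $\tail_d(f)\ge4(8q)^{-2q}$.
\end{enumerate}
\end{theorem}

\subsection{Proofs of the main results}\label{sec:proofs}
One construction gives both lower bounds. It is of a known kind: it combines the example of \cite{CFGS} with Hamming codes, as in \cite{GSTW}. We include a proof, since we need it for all values of the parameters.

\begin{lemma}\label{lem:construction}
Let $\sqrt n\le k\le n$ and $q=\lceil n/k\rceil$. There is a function $f:\F_2^n\to\{1,-1\}$ of sensitivity at most $k$ with $|\hat f([n])|\ge2(8q)^{-q}$.
\end{lemma}
\begin{proof}
Note that $q\le k$. Split $[n]$ into $q$ non-empty blocks of sizes $n_1,\ldots,n_q\le k$. Put $a=\lfloor k/q\rfloor$, so that $a\ge k/(2q)$, and choose $\ell$ with $2q\le2^\ell<4q$. Since $2^\ell a\ge k$, we can give each coordinate $i$ a label $u_i\in\{1\}\times\F_2^\ell$ in such a way that no label occurs more than $a$ times in one block.

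Let $C_j\subseteq\F_2^{n_j}$ consist of the words $z$ on the $j$-th block with $\sum_iz_iu_i=0$. Every word of $C_j$ has even weight, and $|C_j|\ge2^{n_j-\ell-1}\ge2^{n_j}/(8q)$. A word $z\notin C_j$ has at most $a$ neighbors in $C_j$, because the changed coordinate must have the label $\sum_iz_iu_i$.

Set $f(x)=-1$ if the restriction of $x$ to the $j$-th block lies in $C_j$ for some $j$, and set $f(x)=1$ otherwise. In the first case, only the at most $k$ coordinates of that block can change the value of $f$. In the second case, at most $qa\le k$ coordinates can. Finally, $f=2\prod_j(1-1_{C_j})-1$, and the sum of $(-1)^{|z|}$ over all $z\notin C_j$ is $-|C_j|$, where $|z|$ is the weight of $z$. Hence
\[
\hat f([n])=2\prod_{j=1}^q\left(-\frac{|C_j|}{2^{n_j}}\right),
\]
which has absolute value at least $2(8q)^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The upper bound is Theorem \ref{thm:density} with $\nu$ uniform on the standard basis of $\F_2^n$. For the lower bound, take $f$ from Lemma \ref{lem:construction}. Replacing $f$ by $-f$ if necessary, we may assume that $\hat f([n])>0$. Let $S=\{x:f(x)=\chi_{[n]}(x)\}$. Then $|S|=2^{n-1}(1+\hat f([n]))$. Adjacent vertices of $S$ have different values of $f$, so $\Delta(Q_n[S])\le k$.
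\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (2) is Lemma \ref{lem:construction} with $n=d$ and $k=s$. For part (1), let $f:\F_2^n\to\{1,-1\}$ have sensitivity at most $s$. The sum $\sum_T|T|\hat f(T)^2$ equals the average, over all $x$, of the number of neighbors of $x$ at which $f$ changes. So it is at most $s$, and $\tail_d(f)\le1/t$. This settles the case $t\le t_0$. Suppose now that $t\ge t_0$, and let $m$ be as in Corollary \ref{cor:tours}.

Let $N$ be a Poisson random variable with mean $n/d$. Let $z\in\F_2^n$ be the sum of $N$ independent uniformly chosen standard basis vectors. From any vertex, adding one random basis vector changes $f$ with probability at most $s/n$. Therefore
\begin{equation}\label{eq:noise1}
\Pr[f(x+z)\ne f(x)]\le\frac nd\cdot\frac sn=\frac1t\qquad\text{for every }x\in\F_2^n.
\end{equation}
Also, $\E\chi_T(z)=\E(1-2|T|/n)^N=e^{-2|T|/d}$, and so
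\begin{equation}\label{eq:noise2}
\Pr[\chi_T(z)=-1]\ge\frac{1-e^{-2}}2>\frac25\qquad\text{whenever }|T|\ge d.
\end{equation}

Let $X=\F_2^n\times\F_2$, let $\nu$ be the distribution of $(z,1)$, and let
\[
S=\{(x,b)\in X: f(x)=(-1)^b\}.
\]
By \eqref{eq:noise1}, both $S$ and $X\setminus S$ are $(1/t)$-sparse for $\nu$. Choose $(x,b)$ uniformly from $X$, and choose $y_i=(z_i,1)$, for $1\le i\le m$, independently from $\nu$. Put $\cF=S((x,b);\mathbf y)$ and $\xi=2^{1-m}|\cF|-1$. We estimate $\E\xi^2$ from both sides.

In Proposition \ref{prop:formula}, the families $\cF\triangle Z$ and $\overline\cF\triangle Z$ are those obtained from $S$ and from $X\setminus S$ with the base point $(x,b)+y_Z$. This point is uniform and independent of $\mathbf y$. Applying Corollary \ref{cor:tours} to each of the $2\cdot 2^m$ terms, and using $|\xi|\le1$, we get
\[
\E\xi^2\le\E|\xi|\le4\cdot5^{-m}.
\]
On the other hand, with $z_U=\sum_{i\in U}z_i$,
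\[
\xi=\frac{(-1)^b}{2^m}\sum_{U\subseteq[m]}(-1)^{|U|}f(x+z_U)=(-1)^b\sum_{T\subseteq[n]}\hat f(T)\chi_T(x)\prod_{i=1}^m\frac{1-\chi_T(z_i)}2 .
\]
By the orthogonality of the characters $\chi_T$ and by \eqref{eq:noise2},
\[
\E\xi^2=\sum_{T\subseteq[n]}\hat f(T)^2\,\Pr[\chi_T(z)=-1]^m\ge\left(\frac25\right)^m\tail_d(f).
\]
Hence $\tail_d(f)\le4\cdot2^{-m}$, and the result follows from \eqref{eq:constants}.
\end{proof}

\subsection{Ancillary results}\label{sec:anc}
We give three consequences of the preceding theorems.

\subsubsection{Approximation by polynomials}
Let $d(s,\varepsilon)$ be the least integer $d$ with the following property: for every Boolean function $f$ of sensitivity at most $s$, there is a real polynomial $p$ of degree at most $d$ with $\E_x(f(x)-p(x))^2\le\varepsilon$.

\begin{cor}\label{cor:approx}
Uniformly for all integers $s\ge1$ and all $0<\varepsilon\le1/100$,
\[
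d(s,\varepsilon)=\Theta\left(s\cdot\min\left\{s,\ \frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)}\right\}\right).
\]
\end{cor}
\begin{proof}
Let $\Lambda=\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$. The least error attained by a polynomial of degree less than $d$ is $\tail_d(f)$. The least positive integer $t$ with $t^{-ct}\le\varepsilon$ is $O(\Lambda)$, so the upper bound follows from Theorem \ref{main2}(1) and Lemma \ref{lem:huang}. For the lower bound, let $q$ be the largest integer with $1\le q\le s$ and $4(8q)^{-2q}>\varepsilon$. It exists because $1/16>\varepsilon$, and $q=\Omega(\min\{s,\Lambda\})$. Theorem \ref{main2}(2) gives $d(s,\varepsilon)\ge qs$.
\end{proof}

\subsubsection{Cayley graphs}
Alon and Zheng \cite{AZ} extended Huang's bound $\sqrt n$ to every $n$-regular Cayley graph of $\F_2^r$. The next result is stronger once $n$ exceeds a constant multiple of $(r/\ln r)^2$.

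\begin{cor}
Let $r\ge2$, and let $G$ be a Cayley graph of $\F_2^r$ of degree $n\ge1$. If $S$ contains more than half of the vertices, then $\Delta(G[S])=\Omega(n\ln r/r)$.
\end{cor}
\begin{proof}
Since $G$ has a perfect matching, $\Delta(G[S])\ge1$. Put $t=n/\Delta(G[S])$. Then $S$ is $(1/t)$-sparse for the uniform distribution on the generators. Theorem \ref{thm:density} gives $2^{1-r}\le t^{-ct}$, and so $t=O(r/\ln r)$.
\end{proof}

\subsubsection{Degrees proportional to the dimension}
For $0<\delta\le1$, let $\rho(\delta)$ be the supremum of $|S|/|X|$ over all $X$, all $\nu$, and all sets $S$ that are $\delta$-sparse for $\nu$.

\begin{proposition}
If $n\to\infty$ and $k/n\to\delta\in(0,1]$ with $k\le n$, then $\alpha_k(n)/2^n\to\rho(\delta)$. Moreover, $\rho(\delta)=\frac12+\delta^{\Theta(1/\delta)}$ for $\delta\le1/2$.
\end{proposition}
\begin{proof}
Let $S$ be $\delta$-sparse for $\nu$, and let $Y\subseteq\F_2^j$ have density $\theta$. Then $S\times Y$ is $\theta\delta$-sparse for the product of $\nu$ and the uniform distribution on $\F_2^j$. Hence $\theta\rho(\delta)\le\rho(\theta\delta)\le\rho(\delta)$ for every dyadic $\theta\in(0,1]$. Since $\rho$ is monotone, it follows that $\rho$ is continuous.

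By definition, $\alpha_k(n)/2^n\le\rho(k/n)$. Conversely, let $S\subseteq X$ be $\delta'$-sparse for $\nu$, where $\delta'<\delta$. Choose $\mathbf y\in X^n$ whose empirical distribution tends to $\nu$ as $n\to\infty$. For large $n$, every family $S(x;\mathbf y)$ induces a subgraph of $Q_n$ with maximum degree at most $(\delta'+o(1))n\le k$. The average density of these families over $x$ is $|S|/|X|$. So $\liminf\alpha_k(n)/2^n\ge\rho(\delta')$, and the first statement follows by continuity. The second statement then follows from Theorem \ref{main1}.
\end{proof}

\section{Summary and further questions}\label{sec:summary}
The identities that give a Johnson graph a signing with two eigenvalues also limit the signed number of ways in which a walk can return through the layers of the hypercube. From this we obtained the order of the exponent in Huang's problem on $g(n,k)$, and the optimal rate of decay for the Fourier tails of functions of low sensitivity. Several finer questions are left open.

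\textbf{Questions related to induced subgraphs:} As $t\to\infty$, Theorems \ref{thm:density} and \ref{main1} place the relative excess $2^{1-n}\alpha_k(n)-1$ between $t^{-(1+o(1))t}$ and $t^{-t/125}$. We made no attempt to optimize the constant $1/125$. Is the construction of Lemma \ref{lem:construction} asymptotically optimal, so that the true constant is $1$? We have also not found a formula for $\rho(\delta)$ at a fixed value of $\delta$.

\textbf{Questions related to Boolean functions:} Theorem \ref{main2} assumes a bound on the sensitivity at every vertex. Let $s(f,x)$ be the number of neighbors of $x$ at which $f$ changes. In the spirit of \cite{GSTW,LTZ}, one may ask whether there is an absolute constant $C$ such that
\[
\sum_T|T|^j\hat f(T)^2\le\left(\frac{Cj}{\ln j}\right)^j\E_x\,s(f,x)^j
\]
for every Boolean function $f$ and every $j\ge2$.

\end{document}
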